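\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathcal T}
\renewcommand{\S}{\mathcal S}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sm}{\mathbb S^{\otimes}}
\newcommand{\QO}{\mathcal{QO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Ck}{(\mathrm C_k)}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\pinj}{pinj}
\DeclareMathOperator{\gpinj}{gpinj}
\DeclareMathOperator*{\colim}{colim}

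\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{convention}[equation]{Convention}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\title[Spatiality on stalks]{When spatiality of the frame of smashing ideals is stalk-local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral spaces over which spatiality of the frame of smashing ideals can be tested on tt-stalks. For a field $k$, this is possible for all $k$-linear rigidly-compactly generated tt-categories with Balmer spectrum $X$ if and only if every infinite cup product of degree one classes on $X$, with coefficients in sheaves of $k$-vector spaces, eventually vanishes. The same condition decides whether the telescope conjecture is stalk-local, and whether geometrically pure-injective objects determine definable tt-ideals. For the proof we realize every spectral space as the spectrum of a $k$-linear category satisfying the telescope conjecture.

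As an application, we show that the local-to-global criterion for spatiality of G\'omez, Medina-Barcenas, Stevenson, Villarreal and Zaldivar requires an additional hypothesis. An example built from $K$-theory shows that linearity cannot be dropped from our characterization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The smashing ideals of a rigidly-compactly generated tt-category $\T$ form a frame $\Sm(\T)$ \cite{BKS20}. If this frame is spatial, then smashing ideals are classified by the open subsets of the smashing spectrum of \cite{BS21}, and we call $\T$ \emph{spatial}. Barthel and Heard \cite{BH26} have shown that $\T$ need not be spatial, even when it is the derived category of a commutative ring. Their rings are local, so the failure takes place in a \emph{tt-stalk} $\T_P=\T/\loc(P)$, where $P\in\Spc(\T^\omega)$. One would like to know whether this is always so.

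\begin{question}\label{question}
Suppose that every tt-stalk of $\T$ is spatial. Is $\T$ spatial?
\end{question}

The converse implication is \cite[Proposition 7.3]{GMSVZ}. That paper introduces geometric purity in order to approach Question~\ref{question}. Let $\pinj(\T)$ and $\gpinj(\T)$ be the sets of indecomposable pure-injective and g-pure-injective objects, and call a subset \emph{tt-closed} if it is cut out by a definable tt-ideal. Then \cite[Theorem 1.7]{GMSVZ} states that if the tt-closed subsets define a topology on every $\pinj(\T_P)$, then they define one on $\gpinj(\T)$, and $\T$ is spatial. This hypothesis is stronger than spatiality of the stalks: it already fails for the derived category of $k[[x,y]]$ (Example~\ref{ex-power-series}).

The parallel question for the telescope conjecture is older. Balmer and Favi \cite{BF11} showed that the conjecture can be checked on a finite open cover. Stalk-locality for schemes is due to Hrbek, Hu and Zhu \cite{HHZ}, with refinements in \cite{Hrb}, and stalk-locality in general is asserted in \cite[Theorem E]{ABCSS}.

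\subsection*{Main results}

All tt-categories in this paper come with an $\infty$-categorical enhancement. We answer Question~\ref{question} for linear categories in terms of the following condition on the Balmer spectrum.

\begin{definition}
Let $k$ be a field. A spectral space $X$ \emph{satisfies $\Ck$} if, for every sequence $G_1,G_2,\dots$ of sheaves of $k$-vector spaces on $X$ and all classes $\alpha_i\in H^1(X,G_i)$, there is an $n$ such that
\[
\alpha_1\cup\dots\cup\alpha_n=0\quad\text{in}\quad H^n(X,G_1\otimes\dots\otimes G_n).
\]
\end{definition}

This is a cohomological analogue of property C in dimension theory \cite{AG78}. It holds if $X$ has finite cohomological dimension, and hence if $X$ has finite Krull dimension \cite{Sch92}.

\begin{theorem}\label{thm-main}
Let $X$ be a spectral space and $k$ a field. Then $X$ satisfies $\Ck$ if and only if any one of the following statements holds for all $k$-linear rigidly-compactly generated tt-categories $\T$ with $\Spc(\T^\omega)\cong X$.
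\begin{enumerate}
\item[(a)] $\T$ is spatial if and only if all its tt-stalks are spatial.
\item[(b)] $\T$ satisfies the telescope conjecture if and only if all its tt-stalks do.
\item[(c)] A definable tt-ideal of $\T$ is determined by the indecomposable g-pure-injective objects it contains.
\item[(d)] The functors $\T\to\T_P$ are jointly conservative.
\end{enumerate}
The same is true for $\Z$-linear categories, with $\Ck$ required for every prime field $k$.
\end{theorem}

There are two main ingredients. The first requires no linear structure, and identifies (d) as the property on which the others depend. It appears below as Theorems~\ref{thm-positive} and~\ref{thm-algebra}.

\begin{theorem}
Let $\T$ be a rigidly-compactly generated tt-category. If $\T$ satisfies \textup{(d)}, then it satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}. If it does not, then there is a commutative algebra $A$ in $\T$ such that $\Mod_A(\T)$ has the same Balmer spectrum and the same tt-stalks as $\T$, but is not spatial.
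\end{theorem}

The algebra $A$ is modelled on the binary tree ring of Hebestreit and Scholze \cite{HS24}, which also underlies \cite{BH26}. To make use of it we need, over an arbitrary space $X$, a category with spatial stalks which sees all of the sheaf cohomology of $X$. The derived categories of Hochster's rings \cite{Hoc69} cannot serve, since they always satisfy (d). The second ingredient provides such a category.

\begin{theorem}\label{thm-realization}
For every spectral space $X$ and every field $k$ there is a $k$-linear rigidly-compactly generated tt-category with Balmer spectrum $X$ which satisfies the telescope conjecture, and which satisfies \textup{(d)} if and only if $X$ satisfies $\Ck$.
\end{theorem}

We finish with two examples.

\begin{theorem}\label{thm-examples}
\leavevmode
\begin{enumerate}
\item For every field $k$ there is a non-spatial $k$-linear category $\T$ such that each $\T_P$ satisfies the telescope conjecture and each $\Sm(\T_P)$ is totally ordered.
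\item For every odd prime $p$ there is a non-spatial $\KU_{(p)}$-linear category whose tt-stalks satisfy the telescope conjecture, and whose Balmer spectrum has cohomological dimension at most $3$.
\end{enumerate}
\end{theorem}

In (1) the tt-closed subsets of each $\pinj(\T_P)$ are totally ordered, so they define a topology. Hence the spatiality assertion of \cite[Theorem 1.7]{GMSVZ} is false as stated. The passage from a topology on $\gpinj(\T)$ to spatiality uses (c), and this is what fails. The example also shows that \cite[Theorem E]{ABCSS} needs an additional hypothesis. For linear categories, Theorem~\ref{thm-main} supplies the exact condition on the spectrum.

Part (2), which adapts a method of Dranishnikov \cite{Dra89}, shows that Theorem~\ref{thm-main} does not extend to categories without a linear structure. For these we give a sufficient condition on $X$ (Proposition~\ref{prop-sufficient}, with $\Lambda$ the sphere spectrum), but we do not know an exact one.

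\section{Preliminaries}

\subsection{Big categories and their stalks}

\begin{convention}
Throughout, $\T$ is a rigidly-compactly generated, presentably symmetric monoidal, stable $\infty$-category. For an $\mathbb E_\infty$-ring $\Lambda$, we call $\T$ \emph{$\Lambda$-linear} if it is equipped with a geometric functor $\Mod_\Lambda\to\T$.

For a spectral space $X$, we write $\QO(X)$ for the lattice of quasi-compact open subsets. The letters $U$ and $U'$ always denote members of $\QO(X)$, and $Z$ always denotes the complement of one. An intersection of quasi-compact opens is called \emph{pro-open}. An example is the set $\gen(P)$ of generalizations of a point $P$. Every point of a pro-open set $Y$ is a generalization of a point which is closed in $Y$.
\end{convention}

\begin{recollection}
We refer to \cite{BF11} for the following. Smashing ideals $\S$ of $\T$ correspond to idempotent algebras $E$, via $\S=\ker(E\otimes-)$. The category $\S^\perp$ of $E$-local objects is an ideal closed under limits and colimits.

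A pro-open subset $Y\subseteq\Spc(\T^\omega)$ determines a finite localization of $\T$ with spectrum $Y$. We denote its idempotent algebra by $\one_Y$. A compact object is killed by $\one_Y$ if and only if its support misses $Y$, and
\[
\one_Y\simeq\colim_{U\supseteq Y}\one_U,\qquad
\one_{Y\cap Y'}\simeq\one_Y\otimes\one_{Y'},\qquad
\one_{Y\cup Y'}\simeq\one_Y\times_{\one_{Y\cap Y'}}\one_{Y'}.
\]
A geometric functor sends $\one_Y$ to the idempotent of the preimage of $Y$ \cite[Proposition 5.11]{BS17}. We put $\one_P=\one_{\gen(P)}$ and $x_P=x\otimes\one_P$, and identify $\T_P$ with the category of $\one_P$-local objects. Then $\Sm(\T_P)$ is the interval $[\loc(P),\T]$ in $\Sm(\T)$.

The \emph{telescope conjecture} holds if every idempotent algebra has the form $\one_Y$. This property passes to tt-stalks. It implies spatiality, since $\Sm(\T)$ is then the frame of Thomason subsets.
\end{recollection}

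We will repeatedly use that a filtered colimit of nonzero associative algebras is nonzero, which holds because the unit is compact.

\begin{recollection}\label{rec-purity}
A map in $\T$ is \emph{g-phantom} if it is phantom in every tt-stalk. An object is \emph{g-pure-injective} if every g-phantom map into it vanishes. Pure-injective objects of $\T_P$ are g-pure-injective in $\T$ \cite[Section 3]{GMSVZ}. The definable tt-ideals are exactly the subcategories $\S^\perp$ with $\S$ smashing \cite[Proposition 5.2.13]{Wag}. A definable subcategory is determined by its indecomposable pure-injective objects \cite{Kra02}.
\end{recollection}

\subsection{Sheaves on spectral spaces}

\begin{recollection}\label{rec-sheaves}
Let $\Shv(X;\Lambda)$ be the category of sheaves of $\Lambda$-modules on a spectral space $X$. \emph{We do not hypercomplete.} Equivalently, a sheaf is a functor $\QO(X)^{\mathrm{op}}\to\Mod_\Lambda$ which vanishes on $\varnothing$ and satisfies Mayer--Vietoris. Colimits are computed sectionwise. For $S$ locally closed, let $\Lambda_S$ be the extension by zero of the constant sheaf on $S$. The $\Lambda_U$ are compact generators, and $\Lambda_S\otimes\Lambda_{S'}\simeq\Lambda_{S\cap S'}$.

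Sections commute with cofiltered limits of spectral spaces along spectral maps. In particular, $\Gamma(Y,F|_Y)\simeq\colim_{U\supseteq Y}F(U)$ for $Y$ pro-open.

If $\Lambda$ is a discrete ring, there is a standard t-structure \cite[Sections 1.3.2 and 2.1.2]{SAG}, and $\pi_0\Gamma(X,G[n])=H^n(X,G)$ for $G$ in the heart. Inverse and direct images preserve coconnective sheaves. A sheaf with vanishing stalks is $\infty$-connective, so it has no nonzero maps to any shift of a coconnective sheaf.
\end{recollection}

\begin{notation}
For $W\subseteq X$, let $\N(W)\subseteq\Shv(X;\Lambda)$ be the localizing subcategory generated by the sheaves $\Lambda_{U\setminus U'}$ with $U'\subseteq U$ and $U\setminus U'\subseteq W$. Looking at generators, we see that
\[
\N(W)\otimes\N(W')\subseteq\N(W\cap W'),\qquad \N(X)=\Shv(X;\Lambda).
\]
Objects of $\N(W)$ have vanishing stalks outside $W$, and $\Lambda_V\in\N(V)$ for every open set $V$.
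\end{notation}

\begin{lemma}\label{lem-LY}
Let $i\colon Y\to X$ be the inclusion of a constructible subset. Then $L_Y=i_*i^*$ is the Bousfield localization with kernel $\N(X\setminus Y)$, and it preserves colimits.
\end{lemma}

\begin{proof}
The functor $i_*$ is precomposition $q^*$ with the surjective lattice homomorphism $q\colon\QO(X)\to\QO(Y)$, so it preserves colimits. Left Kan extension along $q$ is given by $(q_!F)(V)=\colim_{U\supseteq V}F(U)$. If $V=U_0\cap Y$, then the $U\subseteq U_0$ with $U\cap Y=V$ are cofinal. Hence $q_!q^*\simeq\mathrm{id}$, and $i_*$ is fully faithful.

A sheaf $F$ lies in $\N(X\setminus Y)^\perp$ precisely when it inverts all inclusions $U'\subseteq U$ with $U'\cap Y=U\cap Y$. This holds for $F$ in the image of $i_*$. Conversely, it implies $F\simeq q^*q_!F$. Then $q_!F$ is a sheaf, because every Mayer--Vietoris square in $Y$ lifts to one in $X$.
\end{proof}

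\begin{definition}
For a sheaf $F$, let $F^U$ be the sheaf $U'\mapsto F(U\cap U')$. We call $F$ \emph{invisible} if $\colim_{U\ni P}F^U=0$ for every $P\in X$.
\end{definition}

In other words, $F$ restricts to zero on each $\gen(P)$. If $F$ is invisible, then so is every $F^U$. So if there is a nonzero invisible sheaf, there is one with nonzero global sections.

\section{Detecting smashing ideals on stalks}

In this section we show that conservativity of the tt-stalks yields the local-to-global principles, and that its failure yields a non-spatial category. Write
\[
\rho\colon\Sm(\T)\to\prod_P\Sm(\T_P),\qquad \S\mapsto(\S\vee\loc(P))_P.
\]
This is a frame homomorphism. On idempotent algebras it is $E\mapsto(E_P)_P$.

\subsection{Conservative stalks}

\begin{proposition}\label{prop-rho}
The category $\T$ is spatial if and only if every $\T_P$ is spatial and $\rho$ is injective.
\end{proposition}

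\begin{proof}
A subframe of a product of spatial frames is spatial, which gives one direction. Suppose that $\T$ is spatial. Each $\Sm(\T_P)$ is a closed sublocale of $\Sm(\T)$, and so is spatial, as observed in \cite[Proposition 7.3]{GMSVZ}.

Let $\pi\colon\Sm(\T)\to\{0,1\}$ be a point. Since $\loc_\otimes(c\otimes c')=\loc_\otimes(c)\cap\loc_\otimes(c')$ for compact objects $c$ and $c'$, the set $P=\{c\in\T^\omega\mid\pi(\loc_\otimes(c))=0\}$ is a prime ideal. We have $\pi(\loc(P))=0$, so $\pi(\S)=\pi(\S\vee\loc(P))$ for all $\S$. Thus every point factors through $\rho$, and $\rho$ is injective.
\end{proof}

For an idempotent algebra $E$, let $Y_E\subseteq\Spc(\T^\omega)$ be the complement of the union of the supports of the compact objects killed by $E$. It is pro-open, and $E$ is an algebra over $\one_{Y_E}$.

\begin{lemma}\label{lem-closed-point}
Let $P$ be a closed point of $Y_E$, and let $c$ be compact with $P\in\supp(c)$. Then $c\otimes E_P\neq0$.
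\end{lemma}

\begin{proof}
Otherwise the algebra $c\otimes c^\vee\otimes E_P$ vanishes, and so $c\otimes E\otimes\one_U=0$ for some $U\ni P$. The closure of $P$ is the intersection of the supports containing $P$, and it misses $Y_E\setminus U$. By compactness of the constructible topology, there is a compact object $c'$ with $P\in\supp(c')$ and $\supp(c')\cap Y_E\subseteq U$. Then $c'\otimes\one_{Y_E}$ is $\one_U$-local, so
\[
c\otimes c'\otimes E\simeq c\otimes c'\otimes E\otimes\one_U=0.
\]
As $P\in\supp(c\otimes c')$, this contradicts $P\in Y_E$.
\end{proof}

\begin{theorem}\label{thm-positive}
If the functors $\T\to\T_P$ are jointly conservative, then $\T$ satisfies statements \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thm-main}.
\end{theorem}

\begin{proof}
By hypothesis $x\otimes E=0$ if and only if $x\otimes E_P=0$ for all $P$. So $\rho$ is injective, and (a) follows from Proposition~\ref{prop-rho}.

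For (c), note that an object of $\T_P$ is $E$-local if and only if it is $E_P$-local. By Recollection~\ref{rec-purity}, the $E$-local indecomposable g-pure-injectives therefore determine each $E_P$. Hence they determine $E$.

For (b), suppose that all stalks satisfy the telescope conjecture. Let $E$ be an idempotent algebra and put $Y=Y_E$. For each $P$ we have $E_P\simeq\one_{Y(P)}$ for some pro-open set $Y(P)\subseteq Y\cap\gen(P)$. If $P$ is closed in $Y$, then $P\in Y(P)$ by Lemma~\ref{lem-closed-point}, and so $E_P\simeq\one_P$. It follows that $E_Q\simeq\one_Q$ for all $Q\in Y$.

Now let $P$ be arbitrary and $Q\in Y\cap\gen(P)$. Then $\one_{Y(P)}\otimes\one_Q\simeq E_Q\simeq\one_Q$, so $Q\in Y(P)$. Thus $Y(P)=Y\cap\gen(P)$. The map $\one_Y\to E$ is therefore an equivalence on every stalk, and hence an equivalence.
\end{proof}

\subsection{Non-conservative stalks}

\begin{theorem}\label{thm-algebra}
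Suppose that $\T$ has a nonzero object $x$ with $x_P=0$ for all $P$. Then there is an augmented commutative algebra $A$ in $\T$ such that $\T'=\Mod_A(\T)$ has the following properties.
\begin{enumerate}
\item Base change $\T\to\T'$ induces a homeomorphism of Balmer spectra and equivalences on all tt-stalks.
\item There is a nonzero smashing ideal $\S$ of $\T'$ which vanishes in every tt-stalk.
\item $\T'$ is not spatial, and $\S^\perp\neq\T'$ contains every g-pure-injective object.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: infinite tensor products.} Write $x=\colim x_j$ as a filtered colimit of compact objects, and let $c\to x$ be a map with $c$ compact. It factors through some $x_i$. For each $P$ we have
\[
\colim_{j,\ U\ni P}\Hom(c,x_j\otimes\one_U)=\Hom(c,x_P)=0.
\]
So there are $j\geq i$ and $U\ni P$ such that $c\to x_j\otimes\one_U$ is zero. By quasi-compactness, a single $j$ works for all $P$. Then $c\to x_j$ vanishes in every stalk.

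Start with a nonzero map $c_0\to x$ and iterate. We obtain maps $c_0\to c_1\to\cdots$ of compact objects which vanish in every stalk, and whose composites $c_0\to c_n$ are nonzero. Let $\varphi_n\colon\one\to b_n=c_n^\vee\otimes c_{n+1}$ be the adjoint maps. Composition carries $\varphi_0\otimes\dots\otimes\varphi_n$ to the adjoint of $c_0\to c_{n+1}$, so this tensor product is nonzero.

For an infinite set $I\subseteq\mathbb N$, let $y_I$ be the colimit of $\bigotimes_{n\in J}b_n$ over the finite subsets $J\subseteq I$, with transition maps given by the $\varphi_n$. All stalks of $y_I$ vanish, and $y_{I\sqcup I'}\simeq y_I\otimes y_{I'}$. By compactness of $\one$, the canonical map $\one\to y_{\mathbb N}$ is nonzero.

\emph{Step 2: the algebra.} For $0\leq r<2^m$, let $y_{m,r}=y_I$, where $I$ is the residue class of $r$ modulo $2^m$. Let
\[
A_m=\Sym\Bigl(\bigoplus_r y_{m,r}\Bigr)\simeq\bigotimes_r\Sym(y_{m,r})
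\]
be the free augmented commutative algebra, with augmentation ideal $M_m$. Define $\mu_m\colon A_m\to A_{m+1}$ on generators by
\[
y_{m,r}\simeq y_{m+1,r}\otimes y_{m+1,r+2^m}\to M_{m+1}\otimes M_{m+1}\to M_{m+1}.
\]
Put $A=\colim A_m$ and $M=\colim M_m$. Localization commutes with $\Sym$, so $M_P=0$ for all $P$. The composite $y_{\mathbb N}=y_{0,0}\to A_m$ is the tensor product of the split inclusions $y_{m,r}\to\Sym(y_{m,r})$. So $\one\to y_{\mathbb N}\to M_m$ is nonzero for every $m$, and $M\neq0$.

\emph{Step 3: the augmentation is idempotent.} Augmented commutative algebras form a pointed category, with suspension $\Sigma B=\one\otimes_B\one$ and loops $\Omega B=\one\times_B\one$. The multiplication on the augmentation ideal of any $\Omega B$ factors through the reduced diagonal $S^1\to S^1\wedge S^1$, and so is null.

The adjoint of $\Sigma\mu_m$ is the composite $A_m\to A_{m+1}\to\Omega\Sigma A_{m+1}$. On generators, it factors through this null multiplication. As $A_m$ is free, $\Sigma\mu_m$ is null. Therefore
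\[
\one\otimes_A\one\simeq\colim_m\Sigma A_m\simeq\one.
\]
So $\one$ is an idempotent algebra in $\T'$. Its smashing ideal $\S$ is generated by $M$.

\emph{Step 4: conclusion.} The category $\T'$ is rigidly-compactly generated by the modules $A\otimes c$ with $c$ compact. The map $f\colon\Spc(\T'^\omega)\to\Spc(\T^\omega)$ has a continuous section, induced by the augmentation. The finite localization of $\T'$ on $f^{-1}(\gen(P))$ is $\Mod_{A_P}(\T_P)$, which is $\T_P$ since $M_P=0$. Hence $f$ is injective on each $f^{-1}(\gen(P))$, and therefore injective. This proves (1), and (2) follows from the properties of $M$.

By (2) and Proposition~\ref{prop-rho}, $\T'$ is not spatial. Every map out of an object of $\S$ is g-phantom, so all g-pure-injective objects lie in $\S^\perp$.
\end{proof}

\section{Realizing spectral spaces}\label{sec-realization}

Fix a spectral space $X$ and an $\mathbb E_\infty$-ring $\Lambda$. We equip $X$ with a graded sheaf of rings in such a way that every quasi-compact open set is obtained by inverting one section, and every stalk has a grading by $\mathbb N$.

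\subsection{The construction}

\begin{construction}
Let $\Theta$ be the abelian group of functions $d\colon X\to\Z$ with finite image and constructible fibres. Let $V(d)$ be the interior of $\{d=0\}$, and put $W(d)=V(d)\cup\{d>0\}$. Then $W(0)=X$ and
\[
W(d)\cap W(e)\subseteq W(d+e),\qquad \{d>0\}\cap W(e)\subseteq\{d+e>0\}.
\]
Give the category $\Fun(\Theta,\Shv(X;\Lambda))$ of $\Theta$-graded sheaves the Day convolution product. Let $\C$ be the full subcategory of those $F$ with $F(d)\in\N(W(d))$ for all $d$. By the first inclusion, $\C$ is a symmetric monoidal localizing subcategory.

Define $(LF)(d)=L_{\{d\leq0\}}F(d)$. By Lemma~\ref{lem-LY}, the fibre of $F(d)\to(LF)(d)$ lies in $\N(\{d>0\})$. So $L$ is a localization of $\C$, and by the second inclusion its kernel is an ideal of $\C$. Hence $L\colon\C\to\C$ is lax symmetric monoidal \cite[Proposition 2.2.1.9]{HA}.

Since $V(0)=X$ and $V(d)\cap V(e)\subseteq V(d+e)$, the sheaves $\O_0(d)=\Lambda_{V(d)}$ form a commutative algebra $\O_0$ in $\C$. For a sheaf $F$, placed in degree $0$, put $\Phi F=L(\O_0\otimes F)$. Then $\O=\Phi\Lambda$ is a commutative $\O_0$-algebra and $\Phi F$ is an $\O$-module. Explicitly,
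\begin{equation}\label{eq-Phi}
\Gamma(U,\Phi F)(d)=\Gamma\bigl(U\cap\{d\leq0\},\,(\Lambda_{V(d)}\otimes F)|_{\{d\leq0\}}\bigr).
\end{equation}
The functor $\Phi$ preserves colimits, and $(\Phi F)(0)=F$. Finally, set
\[
R=\Gamma(X,\O),\qquad \T_{X,\Lambda}=\Mod_R\bigl(\Fun(\Theta,\Mod_\Lambda)\bigr).
\]
This category is $\Lambda$-linear. It is rigidly-compactly generated by the \emph{twists} of $R$, that is, by its regradings.
\end{construction}

Let $\chi_Z\in\Theta$ be the indicator function of $Z$. By \eqref{eq-Phi} we have $R(\chi_Z)=\Gamma(X\setminus Z,\Lambda)$. Let $t_Z\in\pi_0R(\chi_Z)$ be the element $1$, and write $R/t_Z$ for its cofibre.

\begin{lemma}\label{lem-ample}
Let $F$ be a sheaf on $X$.
\begin{enumerate}
\item The section $t_Z$ is invertible on $X\setminus Z$.
\item If $d>0$ on $U\cap Z$, then $\Gamma(U,\Phi F)(d)\to\Gamma(U\setminus Z,\Phi F)(d)$ is an equivalence.
\item Restriction induces an equivalence $\Gamma(U,\Phi F)[t_Z^{-1}]\simeq\Gamma(U\setminus Z,\Phi F)$.
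\end{enumerate}
\end{lemma}

\begin{proof}
On $X\setminus Z$, the section $t_Z$ is the image of $1\in\O_0(\chi_Z)$, whose inverse is $1\in\O_0(-\chi_Z)$. This gives (1). Part (2) is immediate from \eqref{eq-Phi}. Part (3) follows from (1) and (2), since $d+n\chi_Z>0$ on $Z$ for large $n$.
\end{proof}

Thus $R_U=\Gamma(U,\O)\simeq R[t_{X\setminus U}^{-1}]$ is the idempotent algebra of the finite localization away from $R/t_{X\setminus U}$. We have $R_U\otimes R_{U'}\simeq R_{U\cap U'}$, and the $R_U$ satisfy Mayer--Vietoris. Put $R_P=\colim_{U\ni P}R_U$, which is the stalk of $\O$ at $P$.

\begin{proposition}\label{prop-invisible}
If $\Shv(X;\Lambda)$ contains a nonzero invisible sheaf, then $\T_{X,\Lambda}$ contains an object $N\neq0$ with $N\otimes R_P=0$ for all $P\in X$.
\end{proposition}

\begin{proof}
Choose an invisible sheaf $F$ with $F(X)\neq0$, and put $N=\Gamma(X,\Phi F)$. Then $N(0)=F(X)\neq0$. By Lemma~\ref{lem-ample}, $N\otimes R_P$ is the stalk $(\Phi F)_P$. The functor $F'\mapsto(\Phi F')_P$ preserves colimits, and by \eqref{eq-Phi} it kills sheaves which vanish on a neighbourhood of $P$. Invisibility gives $F\simeq\colim_{U\ni P}\fib(F\to F^U)$, and $\fib(F\to F^U)$ vanishes on $U$. So $(\Phi F)_P=0$.
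\end{proof}

\subsection{The local rings}

Fix $P\in X$, and call $d(P)$ the \emph{weight} of the degree $d$. Since $\O\in\C$, we have $R_P(d)=0$ unless $P\in W(d)$. So $R_P$ is concentrated in weights $\geq0$. The map $(\O_0)_P\to R_P$ is an equivalence in weight zero, because its fibre in degree $d$ is the stalk of an object of $\N(\{d>0\})$. The weight zero part of $R_P$ is therefore the graded group ring
\[
\kappa_P=\Lambda[\Theta_P],\qquad \Theta_P=\{d\in\Theta\mid P\in V(d)\}.
\]
Discarding positive weights gives an algebra map $R_P\to\kappa_P$. As for any non-negatively graded algebra, each $R_P$-module $N$ is filtered by submodules $N^{\geq w}$ whose subquotients are restricted from $\kappa_P$-modules.

\begin{lemma}\label{lem-local}
Let $B$ be an associative algebra in $\T_{X,\Lambda}$ with $B\otimes\kappa_P=0$. Then $B\otimes R_P\otimes R/t_Z=0$ for some $Z\ni P$.
\end{lemma}

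\begin{proof}
We may assume that $B$ is an $R_P$-algebra. For $Z\ni P$, let $\Theta^Z\subseteq\Theta$ be the subgroup of functions which are constant on $U\cap Z$ for some $U\ni P$. It contains $\Theta_P$ and $\chi_Z$, and $\Theta$ is the directed union of these subgroups. Let $R^Z$ be the part of $R_P$ in degrees belonging to $\Theta^Z$. It is a commutative algebra with weight zero part $\kappa_P$, and $R_P\simeq\colim_ZR^Z$. Hence
\[
0=B\otimes_{R_P}\kappa_P\simeq\colim_Z B\otimes_{R^Z}\kappa_P,
\]
and so $B\otimes_{R^Z}\kappa_P=0$ for some $Z$.

Let $d\in\Theta^Z$ have positive weight. Then both $d$ and $d+\chi_Z$ are positive on $U\cap Z$ for all small $U\ni P$. By Lemma~\ref{lem-ample}(1) and (2), the map $t_Z\colon R^Z(d)\to R^Z(d+\chi_Z)$ is an equivalence. So $R^Z/t_Z$ is concentrated in weights $0$ and $1$, and is an extension of two $\kappa_P$-modules. It follows that $B/t_Z\simeq B\otimes_{R^Z}R^Z/t_Z=0$.
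\end{proof}

\subsection{The spectrum and the telescope conjecture}

For the rest of this section, $\Lambda$ is either a field or $\KU_{(p)}$ with $p$ an odd prime. The second case is needed only for Theorem~\ref{thm-examples}(2).

For $\epsilon\in\Spec(\pi_0\Lambda)$, let $\Lambda_\epsilon$ be the localization. Put $\Lambda(\epsilon)=\Lambda_\epsilon$ if $\epsilon$ is the generic point, and $\Lambda(\epsilon)=\Lambda/p$ if $\Lambda=\KU_{(p)}$ and $\epsilon=(p)$. The latter admits the structure of an associative $\Lambda$-algebra \cite{Ang08}. For $\xi=(P,\epsilon)$ put
\[
R_\xi=R_P\otimes_\Lambda\Lambda_\epsilon,\qquad \kappa_\xi=\kappa_P\otimes_\Lambda\Lambda(\epsilon).
\]
We record three facts.
\begin{enumerate}
\item[(i)] \emph{If $x\otimes\kappa_\xi\neq0$ and $y\otimes\kappa_\xi\neq0$, then $x\otimes y\otimes\kappa_\xi\neq0$.}

Indeed, $\pi_*\kappa_\xi$ is a graded field, so every $\kappa_\xi$-module is a sum of shifts of twists of $\kappa_\xi$.

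\item[(ii)] \emph{If $c$ is compact and $c\otimes\kappa_\xi=0$, then $c\otimes R_\xi=0$.}

First, $c\otimes\kappa_P\otimes_\Lambda\Lambda_\epsilon=0$. If $\epsilon=(p)$, this is Nakayama's lemma for the finitely generated $\Z_{(p)}$-modules $\pi_n(c\otimes\kappa_P)(d)$. Next, the weights of $c\otimes R_\xi$ are bounded below, and base change along $R_P\to\kappa_P$ does not alter the part of lowest weight.

\item[(iii)] \emph{If $B$ is an associative algebra with $B\otimes\kappa_\xi=0$, then $B\otimes R_\xi\otimes c=0$ for some $Z\ni P$, where $c=R/t_Z$ if $\epsilon$ is generic and $c=R/t_Z\otimes R/p$ otherwise.}

This is Lemma~\ref{lem-local} applied to $B\otimes_\Lambda\Lambda(\epsilon)$.
\end{enumerate}

\begin{proposition}\label{prop-spectrum}
The assignment $\xi\mapsto\mathfrak p(\xi)=\{c\mid c\otimes\kappa_\xi=0\}$ is a homeomorphism
\[
X\times\Spec(\pi_0\Lambda)\cong\Spc(\T_{X,\Lambda}^\omega),
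\]
and $\one_{\mathfrak p(\xi)}\simeq R_\xi$.
\end{proposition}

\begin{proof}
By (i), $\mathfrak p(\xi)$ is prime. By (ii), it consists of the compact objects killed by $R_\xi$. As $R_\xi$ is a finite localization, this gives the last assertion. If $c\otimes R_\xi=0$, then $c\otimes R_U\otimes_\Lambda\Lambda_\epsilon=0$ for some $U\ni P$, so $\mathfrak p$ is continuous.

We have $R/t_Z\notin\mathfrak p(\xi)$ if and only if $P\in Z$. For $\Lambda=\KU_{(p)}$ we also have $R/p\notin\mathfrak p(\xi)$ if and only if $\epsilon=(p)$. The closed sets so described generate the topology of the product. Hence $\mathfrak p$ is an embedding, and it remains to prove surjectivity.

Let $Q$ be a prime and consider
\[
\mathcal F=\{U\mid R/t_{X\setminus U}\in Q\}=\{U\mid \one_Q\text{ is $R_U$-local}\}.
\]
This is a proper filter in $\QO(X)$, because $R_X=R$, $R_\varnothing=0$ and $R_U\otimes R_{U'}\simeq R_{U\cap U'}$. By Mayer--Vietoris, $R_{U\cup U'}$ kills $R/t_{X\setminus U}\otimes R/t_{X\setminus U'}$. So if $U\cup U'\in\mathcal F$, then this tensor product lies in $Q$, and one of $U$ and $U'$ lies in $\mathcal F$. Thus $\mathcal F$ is a prime filter, that is, the set of quasi-compact open neighbourhoods of a point $P$.

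Let $\epsilon=(p)$ if $\Lambda=\KU_{(p)}$ and $R/p\notin Q$, and let $\epsilon$ be generic otherwise. Put $\xi=(P,\epsilon)$. Then $\one_Q$ is $R_\xi$-local, so $\mathfrak p(\xi)\subseteq Q$. None of the objects $c$ in (iii) lies in $Q$, so $\one_Q\otimes\kappa_\xi\neq0$. By (i), every compact object killed by $\one_Q$ is then killed by $\kappa_\xi$. Hence $Q=\mathfrak p(\xi)$.
\end{proof}

The next proof follows Hrbek's approach \cite{Hrb} to the telescope conjecture, in which each stalk is recovered from its residue field.

\begin{theorem}\label{thm-telescope}
\leavevmode
\begin{enumerate}
\item If $k$ is a field, then $\T_{X,k}$ satisfies the telescope conjecture.
\item If $\Lambda=\KU_{(p)}$ and each $\gen(P)\subseteq X$ is totally ordered by specialization, then every tt-stalk of $\T_{X,\Lambda}$ satisfies the telescope conjecture.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be an idempotent algebra in $\T_{X,\Lambda}$, and put $Y=Y_E$. We first show, in both cases, that $R_\xi$ is $E$-local for every $\xi\in Y$. We may assume that $\xi=(P,\epsilon)$ is closed in $Y$. Then $E\otimes\kappa_\xi\neq0$, by (iii) and Lemma~\ref{lem-closed-point}.

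Put $e=\fib(R\to E)$. Since $e\otimes E=0$, fact (i) gives $e\otimes\kappa_\xi=0$. We claim that $e\otimes\kappa_P\otimes_\Lambda\Lambda_\epsilon=0$. For generic $\epsilon$ there is nothing to prove. If $\epsilon=(p)$, then $p$ is invertible on $e\otimes\kappa_P$, so $e\otimes\kappa_P\to\kappa_P$ is zero on homotopy. Hence $\pi_*\kappa_P$ embeds in $\pi_*(E\otimes\kappa_P)$, and $E\otimes\kappa_P[1/p]\neq0$. Applying (i) at the generic point gives $e\otimes\kappa_P\simeq e\otimes\kappa_P[1/p]=0$, as claimed.

So all modules over $\kappa_P\otimes_\Lambda\Lambda_\epsilon$ are $E$-local, and hence so is each $R_\xi/R_\xi^{\geq w}$. This tower is eventually constant in every degree, with limit $R_\xi$. Thus $R_\xi$ is $E$-local.

Now put $N=\fib(\one_Y\to E)$. We have shown that $N\otimes R_\xi=0$ for all $\xi\in Y$, and we want to deduce that $N=0$.

In case (2) we consider only those $E$ which lie in a tt-stalk. Then $Y$ is contained in the product of a chain with a two-point chain, so it has at most two closed points. Since $N$ is $\one_Y$-local, Mayer--Vietoris gives $N=0$.

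In case (1) we have $Y\subseteq X$ and $\one_Y\simeq\colim_{U\supseteq Y}R_U\simeq\Gamma(Y,\O_Y)$, where $\O_Y=\O|_Y$. By adjunction,
\[
\Hom_R(N,\one_Y)\cong\Hom_{\O_Y}(\O_Y\otimes_RN,\O_Y).
\]
The graded sheaf $G=\O_Y\otimes_RN$ has vanishing stalks. By the bar resolution, the mapping spectrum on the right is a limit of spectra of maps of graded sheaves $\O_Y^{\otimes n}\otimes G\to\O_Y$. Each source has vanishing stalks. Each $\O_Y(d)$ is coconnective, being obtained from $k_{V(d)}$ by inverse and direct images. So these mapping spectra vanish by Recollection~\ref{rec-sheaves}. Hence $N\to\one_Y$ is zero, and $\one_Y$ is a retract of $E$. It is therefore $E$-local, and $\one_Y\simeq E\otimes\one_Y\simeq E$.
\end{proof}

\section{Local to global for spatiality}

It remains to relate invisible sheaves to cup products and to tt-stalks.

\begin{lemma}\label{lem-cup}
A spectral space $X$ satisfies $\Ck$ if and only if every invisible sheaf in $\Shv(X;k)$ is zero.
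\end{lemma}

\begin{proof}
Suppose that invisible sheaves vanish, and let $\alpha_i\colon k\to G_i[1]$ be a sequence of classes. Let $F$ be the colimit of the sheaves $F_n=(G_1\otimes\dots\otimes G_n)[n]$ along the maps $\mathrm{id}\otimes\alpha_{n+1}$. Each $\alpha_i$ vanishes on a neighbourhood of any given point $P$. So the maps
\[
\colim_{U\ni P}F_n^U\to\colim_{U\ni P}F_{n+1}^U
\]
are null, and $F$ is invisible. Hence $F=0$, and $1\in\pi_0F_0(X)$ maps to zero in some $\pi_0F_n(X)$. Its image there is $\alpha_1\cup\dots\cup\alpha_n$.

Conversely, assume $\Ck$. It suffices to show that every map $s\colon k\to F$ to an invisible sheaf is zero. Consider any map $K\to F$ with $K$ compact. Since $\Hom(K,F^U)=\Hom(K\otimes k_U,F)$, every point has a neighbourhood $U$ such that $K\otimes k_U\to F$ is zero. Choose a finite cover $\{U_j\}$ by such sets. The exact sequence
\[
0\to G\to\bigoplus_jk_{U_j}\to k\to0
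\]
defines a class $\alpha\in H^1(X,G)$, and $K\to F$ factors through $\mathrm{id}\otimes\alpha\colon K\to K\otimes G[1]$. The target is again compact. Starting with $s$ and iterating, we obtain classes $\alpha_1,\alpha_2,\dots$ such that $s$ factors through $\alpha_1\cup\dots\cup\alpha_n$ for every $n$. So $s=0$.
\end{proof}

\begin{proposition}\label{prop-sufficient}
Let $\Lambda$ be an $\mathbb E_\infty$-ring, and let $\T$ be $\Lambda$-linear with Balmer spectrum $X$. If every invisible sheaf in $\Shv(X;\Lambda)$ is zero, then $\T$ satisfies statements \textup{(a)}--\textup{(d)} of Theorem~\ref{thm-main}.
\end{proposition}

\begin{proof}
Suppose that $x_P=0$ for all $P$, and let $c$ be compact. The $\Lambda$-modules of maps $F(U)=\hom_\T(c,x\otimes\one_U)$ form a sheaf on $X$, and
\[
\colim_{U\ni P}F(U\cap U')\simeq\hom_\T(c,x_P\otimes\one_{U'})=0.
\]
So $F$ is invisible, and $\hom_\T(c,x)=F(X)=0$. Thus $x=0$. This proves (d), and the rest is Theorem~\ref{thm-positive}.
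\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-realization}]
Take $\T_{X,k}$. It has spectrum $X$ by Proposition~\ref{prop-spectrum}, and satisfies the telescope conjecture by Theorem~\ref{thm-telescope}. The assertion about (d) follows from Lemma~\ref{lem-cup} and Propositions~\ref{prop-invisible} and~\ref{prop-sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $X$ satisfies $\Ck$, then (a)--(d) hold by Lemma~\ref{lem-cup} and Proposition~\ref{prop-sufficient}.

If it does not, then Theorem~\ref{thm-algebra} applies to $\T_{X,k}$. It produces a $k$-linear category $\T'$ with spectrum $X$ and with the same tt-stalks as $\T_{X,k}$. These stalks satisfy the telescope conjecture, and so are spatial. But $\T'$ is not spatial, and so does not satisfy the telescope conjecture. Thus (a) and (b) fail for $\T'$. Statements (c) and (d) fail by parts (3) and (2) of Theorem~\ref{thm-algebra}.

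For the $\Z$-linear version, necessity follows because $k$-linear categories are $\Z$-linear. For sufficiency, let $F\in\Shv(X;\Z)$ be invisible. For each prime field $k$, the sheaf $F\otimes k$ is invisible, and hence zero. So $F=0$, and Proposition~\ref{prop-sufficient} applies.
\end{proof}

\section{Examples}

We begin by showing that the hypothesis of \cite[Theorem 1.7]{GMSVZ} is strictly stronger than spatiality of the stalks.

\begin{example}\label{ex-power-series}
Let $S=k[[x,y]]$. The category $\mathbf D(S)$ is local, and it satisfies the telescope conjecture \cite{Nee92}. Let $w$ be the complex of derived sections of the structure sheaf on the punctured spectrum. Its cohomology modules are $S$ and the injective hull of $k$. Both are Matlis reflexive, so $w$ is a Matlis dual and hence pure-injective. Its endomorphism ring is $S$, so it is indecomposable.

By Mayer--Vietoris, $w$ lies in every definable tt-ideal containing $\mathbf D(S[1/x])$ and $\mathbf D(S[1/y])$. However, it lies in neither of these. So the union of the two corresponding tt-closed subsets of $\pinj(\mathbf D(S))$ is not tt-closed. In particular, the final proposition of \cite{GMSVZ}, on coherent rings, also needs a further hypothesis.
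\end{example}

\subsection{A counterexample with totally ordered stalks}

\begin{recollection}
We regard a finite poset $Y$ as a spectral space whose open sets are the down-sets. Sheaves on $Y$ are functors on $Y^{\mathrm{op}}$, and global sections are limits. In particular, constant sheaves compute the cohomology of the nerve. Let $\sd Y$ be the poset of non-empty chains in $Y$, ordered by inclusion. The map $\sd Y\to Y$ taking a chain to its maximum is a weak homotopy equivalence. Let $C$ be the four-point model of the circle.
\end{recollection}

\begin{lemma}\label{lem-chains}
Let $X=\lim Y_n$ be the limit of a tower of finite posets. Suppose that each $Y_{n+1}\to Y_n$ factors through a map of the form $\sd Y\to Y$. Then every $\gen(P)\subseteq X$ is totally ordered.
\end{lemma}

\begin{proof}
Let $Q,Q'\leq P$. Their images in $\sd Y$ are subchains of the image of $P$, so their images in $Y$ are comparable. Hence $Q_n$ and $Q'_n$ are comparable for every $n$. One of the two inequalities holds for infinitely many $n$, and therefore for all $n$.
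\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-examples}\textup{(1)}]
Let $Y_0$ be a point, put $Y_{n+1}=\sd(Y_n\times C)$, and let $X=\lim Y_n$. Up to weak equivalence, this is the tower of tori $(S^1)^n$ and their projections. So $H^*(X,k)$ is an exterior algebra on infinitely many classes of degree one, and $X$ does not satisfy $\Ck$.

Let $\T'$ be the non-spatial category from the proof of Theorem~\ref{thm-main}. Its stalks satisfy the telescope conjecture, so $\Sm(\T'_P)$ is the frame of Thomason subsets of $\gen(P)$. This frame is totally ordered by Lemma~\ref{lem-chains}.
\end{proof}

\subsection{A counterexample of finite cohomological dimension}

Fix an odd prime $p$ and put $K=\KU/p$. Following Dranishnikov \cite{Dra89}, we kill ordinary cohomology without losing $K$-theory. This rests on the fact that $\widetilde K_*(K(\Z,n))=0$ for $n\geq3$ \cite{AH68,RW80}.

\begin{lemma}\label{lem-kill}
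For every finite poset $Y$ there is a map of finite posets $q\colon Y'\to Y$ with the following properties.
\begin{enumerate}
\item The map $q^*\colon K^*(Y)\to K^*(Y')$ is injective.
\item The map $q^*\colon H^m(Y,\Z_U)\to H^m(Y',\Z_{q^{-1}U})$ is zero for all open $U\subseteq Y$ and all $m\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
These cohomology groups are finitely generated, and only finitely many are nonzero. By composing maps, it suffices to kill a single class $\alpha\in H^m(Y,\Z_U)$.

Represent $\alpha$ by a point of $\lim_{y\in Y^{\mathrm{op}}}K((\Z_U)_y,m)$, and let $G(y)$ be the space of nullhomotopies of its component at $y$. Then $G(y)\simeq K(\Z,m-1)$ for $y\in U$, and $G(y)$ is contractible otherwise. Let $\widetilde Y\to Y$ be the right fibration classified by $G$. The pullback of $\alpha$ to $\widetilde Y$ has a tautological nullhomotopy. Every $G(y)$ has the $K$-homology of a point, so $|\widetilde Y|\simeq\colim G\to|Y|$ is an isomorphism on $K_*$.

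Since $K_*(Y)$ is finite-dimensional over the graded field $\pi_*K$, some finite simplicial subset of $\widetilde Y$ surjects onto it in $K$-homology. This simplicial set receives a weak equivalence from the nerve of a finite poset $Y'$ \cite[Section 4.2.3]{HTT}. The composite $q\colon Y'\to Y$ kills $\alpha$. It is surjective on $K_*$, and hence injective on $K^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-examples}\textup{(2)}]
Put $\Lambda=\KU_{(p)}$. Let $Y_0$ be a point, and put $Y_{n+1}=\sd\bigl((Y_n\times C)'\bigr)$, where $(Y_n\times C)'\to Y_n\times C$ is given by Lemma~\ref{lem-kill}. Let $X=\lim Y_n$.

By construction, $H^m(X,\Z_U)=0$ for all $U\in\QO(X)$ and all $m\geq4$. Long exact sequences give the same vanishing for the extension by zero of any cyclic group on a set $U\setminus U'$. Every abelian sheaf is a filtered colimit of finite extensions of such sheaves. So $X$ has cohomological dimension at most $3$. The same is true of $X\times\Spec\Z_{(p)}$. Indeed, direct image along the projection to $X$ is exact, being restriction to $X\times\{(p)\}$.

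Let $a_n\in\Lambda^1(Y_n)$ be the pullback of a generator of $\Lambda^1(C)$ along the map $Y_n\to C$. The exterior product with this generator is an injection $K^*(Y_n)\to K^{*+1}(Y_n\times C)$. By induction and Lemma~\ref{lem-kill}(1), the product $a_1\cdots a_n$ has nonzero image in $K^*(Y_m)$ for all $m\geq n$. So it is nonzero in $\pi_{-n}\Gamma(X,\Lambda)$. Each $a_n$ vanishes locally on $X$, because $\pi_{-1}\Lambda=0$. As in the proof of Lemma~\ref{lem-cup}, it follows that
\[
\colim\bigl(\Lambda\xrightarrow{a_1}\Lambda[1]\xrightarrow{a_2}\Lambda[2]\to\cdots\bigr)
\]
is a nonzero invisible sheaf on $X$.

By Propositions~\ref{prop-invisible} and~\ref{prop-spectrum}, the category $\T_{X,\Lambda}$ has spectrum $X\times\Spec\Z_{(p)}$ and contains a nonzero object whose stalks all vanish. Its tt-stalks satisfy the telescope conjecture, by Lemma~\ref{lem-chains} and Theorem~\ref{thm-telescope}(2). Theorem~\ref{thm-algebra} now produces the required category.
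\end{proof}

\end{document}
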